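\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Sh}{\mathbf{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\so}{\mathrm{so}(3)}
\newcommand{\tg}{\mathrm{tan}}
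\newcommand{\wto}{\rightharpoonup}
\newcommand{\tsto}{\xrightharpoonup{2}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}

\title{A short derivation of the homogenized von K\'arm\'an shell theory from 3D elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hornung and Vel\v{c}i\'c computed the $\Gamma$-limit, in the von K\'arm\'an scaling, of the
nonlinear elastic energy of a shell whose material oscillates with period $\e$ and whose
thickness $h$ is at least of order $\e^2$. We give a short proof of their theorem in all of its
regimes. The two-scale limit of the strain is read off from the symmetry of second derivatives.
A single ansatz, based on a frequency cut-off, provides all recovery sequences.
The argument also covers convex shells in the regime $h\ll\e^2$.
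\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the von K\'arm\'an theory of thin shells made of a periodic composite.
Classical shell theories are surveyed in \cite{Ci00}. The membrane model was obtained from
nonlinear elasticity by $\Gamma$-convergence in \cite{LR96}. The rigidity estimate of Friesecke, James
and M\"uller then led to the bending and von K\'arm\'an models, first for plates
\cite{FJM02,FJM06} and then for shells \cite{FJMM03,LMP10}. It has since been combined with
two-scale convergence to treat periodic rods \cite{Ne10,Ne12} and plates \cite{NV13,HNV14,Ve15}.
For von K\'arm\'an plates without periodicity see \cite{Ve13}.

Let $S^h$ be a shell of thickness $h$ around a surface $S\subset\R^3$, and let the stored energy
$W_\e$ oscillate along $S$ with period $\e$. Hornung and Vel\v{c}i\'c \cite{HV15} identified the
$\Gamma$-limit of
\[
u\mapsto\frac1{h^5}\int_{S^h}W_\e(\,\cdot\,,\nabla u)
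\]
as $h$ and $\e$ tend to zero with $\e^2\lesssim h$. The limit is a von K\'arm\'an shell functional
whose density is given by a cell formula. This formula depends on $\lim h/\e$. If $h\ll\e$, it
depends on $\lim\e^2/h$ as well, and for $h\sim\e^2$ it involves the curvature of $S$.

We reprove this result, stated below as Theorem~\ref{thm:main}. The only earlier proof known to
us is the original one. For the lower bound, it replaces the averaged displacement by an $H^2$
field that solves an elliptic problem, and compares the deformation with the Kirchhoff--Love map
of that field. The difference is handled by a structure theorem for two-scale limits of scaled
gradients from \cite{Ne10}, and the membrane strain by a notion of oscillatory convergence for
unbounded sequences. The upper bound uses a Lusin-type truncation in $W^{2,\infty}$, Korn
inequalities on the cell, and solution operators for the cell problems.

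None of these tools is needed here. They are replaced by two observations.
\begin{enumerate}[(1)]
\item By rigidity, the deformation gradient has the form $\Id+hA^h+h^2G^h$ with $A^h$ skew
symmetric. Since it is a gradient, $\nabla A^h$ and $G^h$ satisfy exact linear differential
equations. Both fields are bounded in $L^2$, so one can take two-scale limits directly in these
equations. The limit equations say that the strain lies in the required space.
\item Cutting off the frequencies above $1/h$ changes an $H^2$ displacement by $o(h)$ in $H^1$.
An infinitesimal bending therefore acquires only negligible stretching, while its second
derivatives become $O(1/h)$ uniformly. This suffices for the upper bound.
\end{enumerate}
The nonlinearity is removed by one pointwise inequality, which serves for both bounds. Beyond
textbook facts on Sobolev spaces, we quote only the rigidity estimate and the basic properties of
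two-scale convergence. Both are stated in the appendix.

The theorem, the limit functionals and the form of the correctors are due to \cite{HV15}, which
builds on \cite{LMP10,NV13}. Our use of rigidity is a variant of the one in \cite{FJM06,LMP10}.
Step~1 in the proof of Proposition~\ref{prop:strain} is a distributional form of the difference
quotient argument of \cite{FJM02,LMP10}. Two-scale limits of the gradient of the rotation field
appear in the bending theories \cite{Ne12,HNV14,Ve15}. The use of $\curl\curl$ to detect symmetrized
gradients is classical, and \cite{HV15} employs it in dual form.

Section~\ref{sec:geo} collects three geometric computations. Section~\ref{sec:main} contains the
theorem and the proof of compactness. The lower and upper bounds are proved in
Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:convex}, which is not needed for
the main theorem, treats $h\ll\e^2$ for a class of surfaces that includes the convex ones.

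\subsection*{Notation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $h$. The parameter $h$ may run through
any null sequence, and subsequences are not relabelled. Greek indices take the values $1,2$ and
are summed when repeated. We set $I=(-\frac12,\frac12)$ and $\Y=\R^2/\Z^2$. The mean over $y\in\Y$ is
denoted by $\langle\,\cdot\,\rangle$, and a dot, as in $\dot H^1(\Y)$, indicates mean zero.
The slow variable is $x=(\xi,t)\in\R^2\times I$, and $\partial_\alpha=\partial/\partial\xi_\alpha$.
For a function $f(x,y)$ we put $f^\e(x)=f(x,\xi/\e)$. For a field $q$ of symmetric $2\times2$ matrices,
\[
\curl\curl q=\partial_2\partial_2q_{11}-2\partial_1\partial_2q_{12}+\partial_1\partial_1q_{22}.
\]

\section{Geometric preliminaries and general setting}\label{sec:geo}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain, let $\psi\in C^3(\overline\omega;\R^3)$ be an
embedding, and let $S=\psi(\omega)$. Set
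\[
\tau_\alpha=\partial_\alpha\psi,\qquad J=|\tau_1\wedge\tau_2|,\qquad
n=J^{-1}\tau_1\wedge\tau_2,\qquad \Sh_{\alpha\beta}=\tau_\alpha\cdot\partial_\beta n .
\]
The basis dual to $(\tau_1,\tau_2,n)$ is $(\tau^1,\tau^2,n)$, and we also write $\tau_3=\tau^3=n$.
The Christoffel symbols are defined by
$\partial_\beta\tau_\alpha=\Gamma^\nu_{\alpha\beta}\tau_\nu-\Sh_{\alpha\beta}n$.

A symmetric $2\times2$ matrix $q$ is identified with $q_{\alpha\beta}\,\tau^\alpha\otimes\tau^\beta\in\R^{3\times3}$.
The tangential part of $M\in\R^{3\times3}$ is the symmetric $2\times2$ matrix
$M_\tg=\sym(\tau_\alpha\cdot M\tau_\beta)$. Expanding $M$ in the basis $\tau^i\otimes\tau^j$ shows that
\begin{equation}\label{eq:tan}
\sym M=M_\tg+\sym(\eta\otimes n)\quad\text{for some $\eta\in\R^3$ depending linearly on $M$.}
\end{equation}

Let $\Omega=\omega\times I$ and $X^h(\xi,t)=\psi(\xi)+ht\,n(\xi)$. The shell is $S^h=X^h(\Omega)$.
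As in \cite{HV15}, lengths are normalized so that $X^1$ embeds $\overline\Omega$. We use $\psi$ and $X^1$
to identify functions on $S$ and $S^1$ with functions on $\omega$ and $\Omega$. In particular, the
nearest point projection of $S^1$ onto $S$ becomes $\psi$.

Put $g_\alpha=\partial_\alpha X^h=\tau_\alpha+ht\,\partial_\alpha n$. The rescaled gradient of
$z\in H^1(\Omega;\R^3)$ is defined by
\begin{equation}\label{eq:grad}
(\nabla_hz)g_\alpha=\partial_\alpha z,\qquad(\nabla_hz)n=h^{-1}\partial_tz .
\end{equation}
By the chain rule, $\nabla_h(u\circ X^h)=(\nabla u)\circ X^h$ for $u\in H^1(S^h;\R^3)$.

\subsection{Displacements and bendings}

To a displacement $V:\omega\to\R^3$ we associate
\begin{gather*}
q_V=\sym(\tau_\alpha\cdot\partial_\beta V),\qquad
(dV)^2=(\partial_\alpha V\cdot\partial_\beta V),\qquad
b_V=\big(n\cdot(\partial_\alpha\partial_\beta V-\Gamma^\nu_{\alpha\beta}\partial_\nu V)\big),\\
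\mu_V=-(n\cdot\partial_\alpha V)\tau^\alpha,\qquad
A_V=\partial_\alpha V\otimes\tau^\alpha+\mu_V\otimes n .
\end{gather*}
An \emph{infinitesimal bending} is a map $V\in H^2(\omega;\R^3)$ with $q_V=0$. The closure in $L^2$
of $\{q_w:w\in H^1(\omega;\R^3)\}$ is denoted by $\mathcal B$. Being a linear space, it is weakly closed.

\begin{lemma}\label{lem:bend}
A map $V\in H^1(\omega;\R^3)$ is an infinitesimal bending if and only if
$\partial_\alpha V=A\tau_\alpha$ for some $A\in H^1(\omega;\so)$. In this case $A=A_V$ and
\[
(A^2)_\tg=-(dV)^2,\qquad \tau_\alpha\cdot(\partial_\beta A)n=-(b_V)_{\alpha\beta}.
\]
\end{lemma}

\begin{proof}
We have $A_V\tau_\alpha=\partial_\alpha V$ and $\sym A_V=q_V$, and a skew matrix is determined by its
values on $\tau_1,\tau_2$. This gives the equivalence and $A=A_V$. By skew symmetry,
$\tau_\alpha\cdot A^2\tau_\beta=-\partial_\alpha V\cdot\partial_\beta V$. Since $n\cdot An=0$, we also have
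\[
-\tau_\alpha\cdot(\partial_\beta A)n=n\cdot(\partial_\beta A)\tau_\alpha
=n\cdot(\partial_\alpha\partial_\beta V-A\,\partial_\beta\tau_\alpha)=(b_V)_{\alpha\beta}.\qedhere
\]
\end{proof}

The next identity is a form of the linearized Gauss equation. Set
$N^{11}=\partial_2\partial_2\psi$, $N^{22}=\partial_1\partial_1\psi$ and $N^{12}=N^{21}=-\partial_1\partial_2\psi$.
These vector fields are of class $C^1$, and $N^{\alpha\beta}\cdot n=-(\cof\Sh)_{\alpha\beta}$.

\begin{lemma}\label{lem:gauss}
For $V\in H^1(\omega;\R^3)$ we have
$\curl\curl q_V=-N^{\alpha\beta}\cdot\partial_\alpha\partial_\beta V$ in the sense of distributions.
\end{lemma}

\begin{proof}
For smooth $V$, expand
\[
\partial_2\partial_2(\tau_1\cdot\partial_1V)
-\partial_1\partial_2(\tau_1\cdot\partial_2V+\tau_2\cdot\partial_1V)
+\partial_1\partial_1(\tau_2\cdot\partial_2V).
\]
The terms with third derivatives of $\psi$ or $V$ cancel in pairs, and what remains is the right-hand
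side. The general case follows by density, because $N^{\alpha\beta}\in C^1$.
\end{proof}

Finally we compute the strain of a Kirchhoff--Love displacement.

\begin{lemma}\label{lem:KL}
Let $v\in C^2(\overline\omega;\R^3)$ and $\rho=v+ht\mu_v$. Then, pointwise in $\Omega$ and with constants
independent of $v$,
\begin{align*}
|\nabla_h\rho-A_v|&\lesssim h\,(|\nabla v|+|\nabla^2v|),\\
\big|h^{-1}\sym\nabla_h\rho-(h^{-1}q_v-tb_v)\big|&\lesssim|q_v|+h\,(|\nabla v|+|\nabla^2v|).
\end{align*}
\end{lemma}

\begin{proof}
Write $\mu=\mu_v$. We have $(\nabla_h\rho)g_\alpha=\partial_\alpha v+ht\,\partial_\alpha\mu$ and
$(\nabla_h\rho)n=\mu$, which gives the first estimate. Differentiating
$\tau_\alpha\cdot\mu=-n\cdot\partial_\alpha v$ yields
$\tau_\alpha\cdot\partial_\beta\mu+\partial_\beta n\cdot\partial_\alpha v=-(b_v)_{\alpha\beta}$.
Hence $E=\sym\nabla_h\rho$ satisfies
\begin{gather*}
n\cdot En=n\cdot\mu=0,\qquad 2n\cdot Eg_\alpha=ht\,\partial_\alpha(n\cdot\mu)=0,\\
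(g_\alpha\cdot Eg_\beta)=q_v-ht\,b_v+h^2t^2\sym(\partial_\alpha n\cdot\partial_\beta\mu).
\end{gather*}
The basis dual to $(g_1,g_2,n)$ differs from $(\tau^1,\tau^2,n)$ by $O(h)$, so the second estimate follows.
\end{proof}

\section{Elasticity framework and main theorem}\label{sec:main}

Let $\e=\e(h)\to0$. Except in Section~\ref{sec:convex}, we assume that the limits
\[
\gamma=\lim_{h\to0}\frac h\e\in[0,\infty],\qquad\lambda=\lim_{h\to0}\frac{\e^2}h\in[0,\infty)
\]
exist. If $\gamma>0$, then automatically $\lambda=0$. The hypotheses on the material are those used in \cite{HV15}.

\begin{assumption}\label{ass:W}
The function $W:\Omega\times\Y\times\R^{3\times3}\to[0,\infty]$ is Borel measurable. There are constants
$\kappa_1,\kappa_2,\kappa_3>0$, quadratic forms $\Q(x,y,\cdot)$, and a nondecreasing
$m:[0,\infty)\to[0,\infty]$ with $m(\delta)\to0$ as $\delta\to0$, such that the following holds for almost
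every $y$ and all $x$, $F$, $G$.
\begin{enumerate}[(W1)]
\item $W(\cdot,y,F)$ is continuous, and $W(x,y,RF)=W(x,y,F)$ for all $R\in\SO$.
\item $W(x,y,F)\ge\kappa_1\dist^2(F,\SO)$. If $\dist(F,\SO)\le\kappa_3$, then also
$W(x,y,F)\le\kappa_2\dist^2(F,\SO)$.
\item $|W(x,y,\Id+G)-\Q(x,y,G)|\le m(|G|)\,|G|^2$.
\end{enumerate}
\end{assumption}

By (W3), $\Q(\cdot,y,G)$ is the uniform limit of $s^{-2}W(\cdot,y,\Id+sG)$ as $s\downarrow0$, so it is continuous.
Since $\dist(\Id+sG,\SO)=s|\sym G|+O(s^2)$, (W2) gives $0\le\Q(x,y,G)\le\kappa_2|\sym G|^2$.
By the Cauchy--Schwarz inequality, $\Q(x,y,G)$ therefore depends only on $\sym G$.

The energy per unit thickness of $u\in H^1(S^h;\R^3)$ is
\[
E^h(u)=\frac1h\int_{S^h}W^\e\big((X^h)^{-1},\nabla u\big),\qquad W^\e(x,F)=W(x,\xi/\e,F).
\]

\begin{definition}[relaxation fields]\label{def:L}
Let $\PP$ be the separable Hilbert space of triples $p=(\zeta,\eta,\varphi)$ with
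\[
\begin{array}{llll}
\zeta\in H^1(I\times\Y;\R^3),&\eta\in L^2(I;\R^3),&\varphi=0&\text{if }0<\gamma<\infty,\\[2pt]
\zeta\in L^2(I;H^1(\Y;\R^3)),&\eta\in L^2(I;\R^3),&\varphi=0&\text{if }\gamma=\infty,\\[2pt]
\zeta\in H^1(\Y;\R^3),&\eta\in L^2(I\times\Y;\R^3),&\varphi\in\dot H^2(\Y)&\text{if }\gamma=0.
\end{array}
\]
For $\xi\in\omega$ let $L(\xi)\subset L^2(I\times\Y;\R^{3\times3}_{\sym})$ be the space of all fields
\[
\U p=\sym\Big(\partial_{y_\alpha}\zeta\otimes\tau^\alpha+(\gamma^{-1}\partial_t\zeta+\eta)\otimes n\Big)
+\lambda\varphi\Sh-t\nabla_y^2\varphi,\qquad p\in\PP .
\]
Here $\tau^\alpha$, $n$ and $\Sh$ are evaluated at $\xi$. The term $\gamma^{-1}\partial_t\zeta$ is
understood to be zero if $\gamma\in\{0,\infty\}$.
\end{definition}

For symmetric $2\times2$ matrices $q^1,q^2$ the cell formula is
\[
\Q_{\hom}(\xi,q^1,q^2)=\inf_{U\in L(\xi)}\int_I\int_\Y\Q(\xi,t,y,q^1+tq^2+U)\,dy\,dt .
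\]
This function is measurable, since it suffices to let $p$ run through a countable dense subset of $\PP$.
For an infinitesimal bending $V$ and $B\in L^2(\omega;\R^{2\times2}_{\sym})$ we set
\[
\II(V,B)=\int_\omega\Q_{\hom}\big(\xi,B+\tfrac12(dV)^2,-b_V\big)\,J\,d\xi .
\]
By \eqref{eq:tan} and Lemma~\ref{lem:bend}, $A_V^2+(dV)^2\in L(\xi)$ for almost every $\xi$. Hence
\begin{equation}\label{eq:I}
\II(V,B)=\int_\omega\Big(\inf_{U\in L(\xi)}\int_I\int_\Y
\Q\big(\xi,t,y,B-tb_V-\tfrac12A_V^2+U\big)\,dy\,dt\Big)J\,d\xi .
\end{equation}

\begin{remark}
These are the functionals of \cite{HV15}. To see this, write $\zeta$ and $\eta$ in the basis $\tau^i$,
and $\U p$ in the basis $\tau^i\otimes\tau^j$.
If $0<\gamma<\infty$, then $\eta$ can be absorbed by adding $\gamma\int_0^t\eta$ to $\zeta$, and $L(\xi)$ consists of
the fields $\sym(\nabla_y\zeta,\gamma^{-1}\partial_t\zeta)$. If $\gamma=\infty$, it consists of the fields
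$\sym(\nabla_y\zeta,\eta)$. If $\gamma=0$, it consists of all symmetric $L^2$ fields whose tangential part has the form
$\sym\nabla_y(\zeta_1,\zeta_2)+\lambda\varphi\Sh-t\nabla_y^2\varphi$.
In the notation of \cite{HV15} we thus have $\II=I_\gamma$ if $\gamma\in(0,\infty]$, $\II=I_0^0$ if
$\gamma=\lambda=0$, and $\II=I^1_{0,\gamma_1}$ if $\lambda=1/\gamma_1>0$.
\end{remark}

To maps $z^h\in H^1(\Omega;\R^3)$ we always associate the averaged displacements
\[
V^h=\frac1h\Big(\int_Iz^h\,dt-\psi\Big).
\]
We write $z^h\to(V,B)$ if
\[
z^h\to\psi\ \text{ in }H^1(\Omega),\qquad V^h\to V\ \text{ in }H^1(\omega),\qquad
h^{-1}q_{V^h}\wto B\ \text{ weakly in }L^2(\omega).
\]

\begin{theorem}[Hornung and Vel\v{c}i\'c]\label{thm:main}
Suppose that Assumption~\ref{ass:W} holds. In (i) and (ii), let $u^h\in H^1(S^h;\R^3)$ satisfy
$\limsup_{h\to0}h^{-4}E^h(u^h)<\infty$.
\begin{enumerate}[(i)]
\item (Compactness.) There are $R^h\in\SO$, $c^h\in\R^3$, an infinitesimal bending $V$ and $B\in\mathcal B$
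such that, along a subsequence,
\begin{equation}\label{eq:conv}
z^h:=(R^h)^T\,u^h\circ X^h-c^h\to(V,B).
\end{equation}
\item (Lower bound.) If \eqref{eq:conv} holds for some $R^h\in\SO$ and $c^h\in\R^3$, then $V$ is an
infinitesimal bending and
\[
\liminf_{h\to0}h^{-4}E^h(u^h)\ge\II(V,B).
\]
\item (Recovery sequence.) For every infinitesimal bending $V$ and every $B\in\mathcal B$ there are
$u^h\in H^1(S^h;\R^3)$ such that $u^h\circ X^h\to(V,B)$ and
\[
\lim_{h\to0}h^{-4}E^h(u^h)=\II(V,B).
\]
\end{enumerate}
\end{theorem}

\subsection{Rescaling and linearization}

If $z=R^Tu\circ X^h-c$ with $R\in\SO$ and $c\in\R^3$, then (W1) and a change of variables give
\[
h^{-4}E^h(u)=\EE^h(z):=h^{-4}\int_\Omega W^\e(x,\nabla_hz)\,J^h\,dx,
\]
where $J^h=\det(g_1,g_2,n)\to J$ uniformly. The following inequality will be used for both bounds.

\begin{lemma}\label{lem:lin}
There is a function $m_1$, with $m_1(\delta)\to0$ as $\delta\to0$, such that for almost every $y$ and all $x$,
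\[
\big|h^{-4}W(x,y,\Id+hA+h^2G)-\Q(x,y,G-\tfrac12A^2)\big|\le m_1(\delta)\,(|A|^4+|G|^2)
\]
whenever $A\in\so$, $G\in\R^{3\times3}$ and $h|A|+h^2|G|\le\delta\le1$.
\end{lemma}

\begin{proof}
Expanding the rotation $e^{-hA}$ gives
\[
e^{-hA}(\Id+hA+h^2G)=\Id+h^2\big(G-\tfrac12A^2+D\big),
\]
where $|D|\lesssim h|A|\,(|A|^2+|G|)\le\delta\,(|A|^2+|G|)$. By (W1) and (W3) the claim holds with
$m_1(\delta)=C(\delta+m(C\delta))$.
\end{proof}

\subsection{Rigidity and compactness}

\begin{lemma}\label{lem:rig}
Let $\EE^h(z^h)\lesssim1$. Then there are $R^h\in\SO$, a bounded sequence $A^h$ in $H^1(\omega;\so)$ and a
bounded sequence $G^h$ in $L^2(\Omega;\R^{3\times3})$ such that
\[
(R^h)^T\nabla_hz^h=\Id+hA^h+h^2G^h .
\]
If $\nabla V^h$ is bounded in $L^2(\omega)$, then one can take $R^h=\Id$.
\end{lemma}

\begin{proof}
For small $h$, cover $\omega$ by open subsets $\omega_j$ of bounded overlap such that the sets $h^{-1}\omega_j$
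are uniformly bi-Lipschitz images of a square. We do this so that there is a partition of unity $\chi_j$ on
$\omega$ with $\chi_j=0$ outside $\omega_j$ and $|\nabla\chi_j|\lesssim1/h$. For instance, take finitely many
charts that flatten the boundary, and multiply a subordinate partition of unity by the bilinear hat
functions of the grid $h\Z^2$ in each chart.

Write $F^h=\nabla_hz^h$. The sets $h^{-1}X^h(\omega_j\times I)$ are uniformly bi-Lipschitz images of a cube.
So Theorem~\ref{thm:FJM} and (W2) provide rotations $R_j$ with
$\sum_j\|F^h-R_j\|^2_{L^2(\omega_j\times I)}\lesssim h^4$. Set $M^h=\sum_j\chi_jR_j$. Since
\[
M^h-F^h=\sum_j\chi_j(R_j-F^h),\qquad\partial_\alpha M^h=\sum_j\partial_\alpha\chi_j\,(R_j-F^h),
\]
we obtain
\[
\|M^h-F^h\|_{L^2}+\|\dist(M^h,\SO)\|_{L^2}+h\|\nabla M^h\|_{L^2}\lesssim h^2 .
\]
Let $R^h$ be a rotation closest to the mean of $M^h$. By Poincar\'e's inequality,
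\begin{equation}\label{eq:MR}
\|M^h-R^h\|_{H^1(\omega)}\lesssim h .
\end{equation}
In particular, $\tau_\alpha+h\partial_\alpha V^h=\int_IF^hg_\alpha\,dt=R^h\tau_\alpha+O(h)$ in $L^2$.
If $\nabla V^h$ is bounded, then $R^h$ moves $\tau_1$ and $\tau_2$, and hence $\tau_1\wedge\tau_2$, by $O(h)$ in $L^2$.
In this case $|R^h-\Id|\lesssim h$, and \eqref{eq:MR} holds with $\Id$ in place of $R^h$.

After multiplying by $(R^h)^T$ we may assume that $R^h=\Id$. Every rotation $R$ satisfies
$2\sym(R-\Id)=-(R-\Id)^T(R-\Id)$. Taking $R$ closest to a given matrix $M$, we get
\[
|\sym(M-\Id)|\le\dist(M,\SO)+2|M-\Id|^2 .
\]
Since $H^1(\omega)\subset L^4(\omega)$, it follows that $\|\sym(M^h-\Id)\|_{L^2}\lesssim h^2$.
The lemma therefore holds with $A^h=h^{-1}\skw M^h$.
\end{proof}

Suppose now that
\begin{equation}\label{eq:dec}
\nabla_hz^h=\Id+hA^h+h^2G^h
\end{equation}
with $A^h$ and $G^h$ as in the lemma. Applying this to $g_\alpha$ and integrating over $t$ gives
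\begin{equation}\label{eq:Vh}
\partial_\alpha V^h=A^h\tau_\alpha+h\int_IG^hg_\alpha\,dt,\qquad
h^{-1}q_{V^h}=\sym\Big(\tau_\alpha\cdot\int_IG^hg_\beta\,dt\Big).
\end{equation}
In particular, $h^{-1}q_{V^h}$ is bounded in $L^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Take $R^h$ from Lemma~\ref{lem:rig}, applied to $u^h\circ X^h$, and choose $c^h$ so that $\int_\Omega(z^h-\psi)=0$.
Then \eqref{eq:dec} holds. By \eqref{eq:grad}, $\partial_\alpha z^h\to\tau_\alpha$ and $\partial_tz^h\to0$ in $L^2$, so
$z^h\to\psi$ in $H^1$. Along a subsequence, $h^{-1}q_{V^h}\wto B\in\mathcal B$, and $A^h\to A$ weakly in $H^1$ and
strongly in $L^4$. As $V^h$ has mean zero, \eqref{eq:Vh} shows that $V^h\to V$ in $H^1$ with
$\partial_\alpha V=A\tau_\alpha$. By Lemma~\ref{lem:bend}, $V$ is an infinitesimal bending.
\end{proof}

\subsection{Two-scale convergence}

For distributions $f^h$ on $\Omega$ and $f$ on $\Omega\times\Y$ we write $f^h\tsto f$ if
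\[
f^h(\theta^\e)\to f(\theta)\qquad\text{for all }\theta\in C_c^\infty(\Omega\times\Y).
\]
For sequences bounded in $L^2$ this is the usual weak two-scale convergence, whose properties are
recalled in Lemma~\ref{lem:ts}. If $f^h\tsto f$, where $f^h$ is bounded in $L^2$, and if $a\in C^1(\overline\omega)$, then
\begin{equation}\label{eq:rule}
\partial_tf^h\tsto\partial_tf,\qquad
\e\,a\,\partial_\alpha f^h\tsto a\,\partial_{y_\alpha}f,\qquad
\e^2\partial_\alpha\partial_\beta f^h\tsto\partial_{y_\alpha}\partial_{y_\beta}f .
\end{equation}
To see this, move the derivatives onto the test function and note that
$\partial_t\theta^\e=(\partial_t\theta)^\e$, that
$\e\partial_\alpha(a\theta^\e)=(a\partial_{y_\alpha}\theta)^\e+O(\e)$, and that
$\e^2\partial_\alpha\partial_\beta\theta^\e=(\partial_{y_\alpha}\partial_{y_\beta}\theta)^\e+O(\e)$.

\section{Two-scale limit of the strain and lower bound}\label{sec:lower}

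Let $z^h\to(V,B)$ and $\EE^h(z^h)\lesssim1$. By the last assertion of Lemma~\ref{lem:rig}, the decomposition
\eqref{eq:dec} holds. By Lemma~\ref{lem:ts} we can pass to a subsequence along which
\begin{equation}\label{eq:lims}
A^h\to A\ \text{ in }L^4,\qquad
\partial_\alpha A^h\tsto\partial_\alpha A+\partial_{y_\alpha}A^1,\qquad G^h\tsto G,
\end{equation}
where $A\in H^1(\omega;\so)$, $A^1\in L^2(\omega;\dot H^1(\Y;\so))$ and $G\in L^2(\Omega\times\Y;\R^{3\times3})$.
By \eqref{eq:Vh} and Lemma~\ref{lem:bend}, $V$ is an infinitesimal bending and $A=A_V$.

\begin{proposition}\label{prop:strain}
For almost every $\xi\in\omega$,
\[
\sym G(\xi,\cdot,\cdot)-B(\xi)+tb_V(\xi)\in L(\xi).
\]
\end{proposition}

\begin{proof}
Insert \eqref{eq:grad} and \eqref{eq:dec} into the identities $\partial_t\partial_\alpha z^h=\partial_\alpha\partial_tz^h$ and
$\partial_1\partial_2z^h=\partial_2\partial_1z^h$. Since $\partial_tg_\alpha=h\partial_\alpha n$ and
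$\partial_1g_2=\partial_2g_1$, we obtain, in the sense of distributions,
\begin{align}
\partial_t(G^hg_\alpha)&=(\partial_\alpha A^h)n+h\,\partial_\alpha(G^hn),\label{eq:c1}\\
(\partial_1A^h)g_2+h\,\partial_1(G^hg_2)&=(\partial_2A^h)g_1+h\,\partial_2(G^hg_1).\label{eq:c2}
\end{align}
We shall pass to the limit using \eqref{eq:rule} and the uniform convergence $g_\alpha\to\tau_\alpha$.
In the limit equations, $L^2$ functions are differentiated only with respect to $t$ and $y$. These
equations therefore hold on $I\times\Y$ for almost every fixed $\xi$, and we solve them for such a $\xi$.

\medskip\noindent\emph{Step 1: the mean over $\Y$.}
The ordinary distributional limit of \eqref{eq:c1} is $\partial_t\langle G\rangle\tau_\alpha=(\partial_\alpha A)n$.
By Lemma~\ref{lem:bend}, this implies $\partial_t\langle G\rangle_\tg=-b_V$. By \eqref{eq:Vh},
\[
h^{-1}q_{V^h}\tsto P:=\int_IG_\tg\,dt,\qquad\text{and so}\qquad\langle P\rangle=B .
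\]
Hence $\langle G\rangle_\tg=B-tb_V$, and \eqref{eq:tan} gives $\sym\langle G\rangle-B+tb_V\in L(\xi)$.
It remains to show that $\sym\dot G\in L(\xi)$, where $\dot G=G-\langle G\rangle$.

\medskip\noindent\emph{Step 2: the case $\gamma\in(0,\infty]$.}
Multiply \eqref{eq:c1} and \eqref{eq:c2} by $\e/h$, take two-scale limits, and subtract the means over $\Y$.
In terms of $H=\dot G+\gamma^{-1}A^1$ the result is
\[
\gamma^{-1}\partial_t(H\tau_\alpha)=\partial_{y_\alpha}(Hn),\qquad
\partial_{y_1}(H\tau_2)=\partial_{y_2}(H\tau_1).
\]
By the second equation and Lemma~\ref{lem:torus}\,(i), $H\tau_\alpha=\partial_{y_\alpha}\zeta$ for some
$\zeta\in L^2(I;\dot H^1(\Y;\R^3))$. By the first, $Hn-\gamma^{-1}\partial_t\zeta$ is independent of $y$. It has mean
zero over $\Y$, so it vanishes. In particular, $\zeta\in H^1(I\times\Y;\R^3)$ if $\gamma<\infty$. As $A^1$ is skew,
\[
\sym\dot G=\sym H=\U(\zeta,0,0).
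\]

\medskip\noindent\emph{Step 3: the case $\gamma=0$.}
Take two-scale limits in \eqref{eq:c1} and \eqref{eq:c2} as they stand. The terms with the factor $h$ disappear,
because $h/\e\to0$. Subtracting the means, we find
\[
\partial_t\dot G\tau_\beta=(\partial_{y_\beta}A^1)n,\qquad
\partial_{y_1}(A^1\tau_2)=\partial_{y_2}(A^1\tau_1).
\]
The scalar products of the second equation with $\tau_1$ and $\tau_2$ show that $\tau_1\cdot A^1\tau_2$ is constant
in $y$, hence zero. Its scalar product with $n$ and Lemma~\ref{lem:torus}\,(i) then give
$A^1\tau_\alpha=(\partial_{y_\alpha}\varphi)\,n$ for some $\varphi\in\dot H^2(\Y)$. Thus
$\tau_\alpha\cdot A^1n=-\partial_{y_\alpha}\varphi$, and the first equation yields
\begin{equation}\label{eq:Gtan}
\dot G_\tg=P-B-t\nabla_y^2\varphi .
\end{equation}
To identify $P$, apply Lemma~\ref{lem:gauss} to $V^h-V$. By \eqref{eq:Vh} and $q_V=0$,
\begin{equation}\label{eq:c3}
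h\curl\curl\big(h^{-1}q_{V^h}\big)=-N^{\alpha\beta}\cdot\partial_\beta\big((A^h-A)\tau_\alpha\big)
-h\,N^{\alpha\beta}\cdot\partial_\beta\int_IG^hg_\alpha\,dt .
\end{equation}
By \eqref{eq:lims}, the first term on the right has the two-scale limit
$-N^{\alpha\beta}\cdot\partial_{y_\beta}(A^1\tau_\alpha)=\cof\Sh:\nabla_y^2\varphi$.
Multiplying \eqref{eq:c3} by $\e^2/h$ and using \eqref{eq:rule}, we get
\[
\curl_y\curl_yP=\lambda\cof\Sh:\nabla_y^2\varphi=\curl_y\curl_y(\lambda\varphi\Sh).
\]
By Lemma~\ref{lem:torus}\,(ii), $P-B-\lambda\varphi\Sh=\sym\nabla_y(\zeta_1,\zeta_2)$ with $\zeta_\alpha\in\dot H^1(\Y)$.
Now \eqref{eq:Gtan} and \eqref{eq:tan} show that $\sym\dot G=\U(\zeta_\alpha\tau^\alpha,\eta,\varphi)$ for some
$\eta\in L^2(I\times\Y;\R^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Pass to a subsequence along which the lower limit is a limit and \eqref{eq:lims} holds. Let $\chi^h$ be the
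indicator function of $\{h|A^h|+h^2|G^h|\le\sqrt h\}$. By Chebyshev's inequality, $\chi^h\to1$ in $L^2$. Hence
\[
Z^h:=\chi^h\big(G^h-\tfrac12(A^h)^2\big)\tsto G-\tfrac12A_V^2,
\]
and $Z^h$ is bounded in $L^2$. Since $W\ge0$, Lemmas~\ref{lem:lin} and~\ref{lem:Q}\,(i) give
\[
\lim_{h\to0}\EE^h(z^h)\ge\liminf_{h\to0}\int_\Omega\Q(x,\xi/\e,Z^h)\,J\,dx
\ge\int_\Omega\int_\Y\Q\big(x,y,\sym G-\tfrac12A_V^2\big)\,J\,dy\,dx .
\]
By Proposition~\ref{prop:strain} and \eqref{eq:I}, the right-hand side is at least $\II(V,B)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Fix an infinitesimal bending $V$. Since $W$ may be infinite away from $\SO$, we have to regularize $V$
without creating stretching of order $h$. In \cite{LMP10,HV15} this is done by truncation, but a linear
smoothing is enough.

\begin{lemma}\label{lem:cut}
There are $\widetilde V^h\in C^\infty(\overline\omega;\R^3)$ with $\widetilde V^h\to V$ in $H^2(\omega)$ and
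\[
h^{-1}\|q_{\widetilde V^h}\|_{L^2(\omega)}\to0,\qquad
h\|\nabla\widetilde V^h\|_{L^\infty}\to0,\qquad h\|\nabla^2\widetilde V^h\|_{L^\infty}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Extend $V$ to any map in $H^2(\R^2;\R^3)$, and define $\widetilde V^h$ by restricting its Fourier transform to
$\{|k|\le1/h\}$. Then $\widetilde V^h\to V$ in $H^2(\R^2)$. The difference has only frequencies $|k|>1/h$, and $q_V=0$
in $\omega$. Hence
\[
\|q_{\widetilde V^h}\|_{L^2(\omega)}\lesssim\|\nabla(\widetilde V^h-V)\|_{L^2(\R^2)}
\lesssim h\,\|\nabla^2(\widetilde V^h-V)\|_{L^2(\R^2)}=o(h).
\]
By Fourier inversion and the Cauchy--Schwarz inequality,
\[
\|\nabla^l\widetilde V^h\|_{L^\infty}^2\lesssim\|V\|^2_{H^2(\R^2)}\int_{|k|\le1/h}\frac{|k|^{2l}}{(1+|k|^2)^2}\,dk .
\]
The integral is $O(|\log h|)$ for $l=1$ and $O(h^{-2})$ for $l=2$.
\end{proof}

For $B\in L^2(\omega;\R^{2\times2}_{\sym})$ and $p\in L^2(\omega;\PP)$ set
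\[
\JJ(B,p)=\int_\Omega\int_\Y\Q\big(x,y,B-tb_V-\tfrac12A_V^2+\U p\big)\,J\,dy\,dx .
\]
This functional is continuous. We call $p$ \emph{smooth} if its components belong to
$C^\infty(\overline\Omega\times\Y)$. The smooth $p$ are dense in $L^2(\omega;\PP)$.

\begin{lemma}\label{lem:inf}
We have $\II(V,B)=\inf\{\JJ(B,p):p\text{ smooth}\}$.
\end{lemma}

\begin{proof}
The inequality $\le$ follows from \eqref{eq:I}. Let $(p_j)$ be dense in $\PP$, and let $f_j(\xi)$ be the integral
over $I\times\Y$ in \eqref{eq:I} with $U=\U p_j$. By monotone convergence,
$\int_\omega\min_{j\le l}f_j\,J\,d\xi\to\II(V,B)$ as $l\to\infty$. Each of these integrals equals $\JJ(B,p)$ for a
measurable $p:\omega\to\{p_1,\dots,p_l\}$. It remains to approximate this $p$ by smooth ones.
\end{proof}

\begin{proposition}\label{prop:rec}
Let $w\in C^\infty(\overline\omega;\R^3)$ and let $p=(\zeta,\eta,\varphi)$ be smooth. Define
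\begin{gather*}
v^h=\widetilde V^h+hw+\e^2\varphi^\e n,\qquad
\sigma^h=\e\zeta^\e+h\int_0^t\eta^\e(\xi,s)\,ds,\\
z^h=X^h+h\,(v^h+ht\mu_{v^h})+h^2\sigma^h .
\end{gather*}
Then $z^h\to(V,q_w)$ and $\EE^h(z^h)\to\JJ(q_w,p)$.
\end{proposition}

\begin{proof}
The field $\e^2\varphi^\e n$ tends to zero in $C^1$ and is bounded in $C^2$. By Lemma~\ref{lem:cut}, it follows that
$v^h\to V$ in $W^{1,4}$ and that $h\nabla v^h\to0$ uniformly. Moreover, $h(|\nabla v^h|+|\nabla^2v^h|)$ is bounded in
$L^\infty$ and tends to zero in $L^2$, hence also in $L^4$. Since $q_{fn}=f\Sh$ for scalar $f$, we have
\begin{equation}\label{eq:qb}
h^{-1}q_{v^h}=q_w+\lambda\varphi^\e\Sh+o(1),\qquad b_{v^h}=b_V+(\nabla_y^2\varphi)^\e+o(1)\qquad\text{in }L^2 .
\end{equation}
Next, uniformly in $\Omega$,
\begin{equation}\label{eq:sigma}
\partial_\alpha\sigma^h=(\partial_{y_\alpha}\zeta)^\e+o(1),\qquad
h^{-1}\partial_t\sigma^h=(\gamma^{-1}\partial_t\zeta+\eta)^\e+o(1).
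\end{equation}
Indeed, the term $\frac h\e\int_0^t(\partial_{y_\alpha}\eta)^\e\,ds$ tends to zero if $\gamma=0$, and it is absent if $\gamma>0$.
The term $\frac\e h(\partial_t\zeta)^\e$ is absent if $\gamma=0$, and otherwise $\e/h\to\gamma^{-1}$.

Write $\nabla_hz^h=\Id+hK^h$, so that $K^h=\nabla_h(v^h+ht\mu_{v^h})+h\nabla_h\sigma^h$.
By Lemma~\ref{lem:KL} and the preceding estimates, $K^h\to A_V$ in $L^4$, $hK^h\to0$ uniformly, and
\[
h^{-1}\sym K^h=q_w-tb_V+(\U p)^\e+o(1)\qquad\text{in }L^2 .
\]
Apply Lemma~\ref{lem:lin} with $A=\skw K^h$, $G=h^{-1}\sym K^h$ and $\delta=2h\|K^h\|_{L^\infty}$.
Since $(\skw K^h)^2\to A_V^2$ in $L^2$, Lemma~\ref{lem:Q}\,(ii) then shows that $\EE^h(z^h)\to\JJ(q_w,p)$.

The same estimates give $z^h\to\psi$ and $V^h=v^h+h\int_I\sigma^h\,dt\to V$ in $H^1$. By \eqref{eq:qb} and \eqref{eq:sigma},
\[
h^{-1}q_{V^h}=q_w+\Big(\lambda\varphi\Sh+\int_I\sym(\tau_\alpha\cdot\partial_{y_\beta}\zeta)\,dt\Big)^\e+o(1)
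\qquad\text{in }L^2 .
\]
The bracket has mean zero over $\Y$, so $h^{-1}q_{V^h}\wto q_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
By the definition of $\mathcal B$, Lemma~\ref{lem:inf} and the continuity of $\JJ$, there are smooth $w_j$ and $p_j$ with
$q_{w_j}\to B$ in $L^2$ and $\JJ(q_{w_j},p_j)\to\II(V,B)$. Let $z^h_j$ be the maps given by
Proposition~\ref{prop:rec}, and let $V^h_j$ be their averaged displacements. The quantity
\[
\|z_j^h-\psi\|_{H^1}+\|V_j^h-V\|_{H^1}+\|h^{-1}q_{V_j^h}-B\|_{H^{-1}}+|\EE^h(z_j^h)-\II(V,B)|
\]
tends to zero if first $h\to0$ and then $j\to\infty$. It therefore tends to zero along $j=j(h)$, provided that
$j(h)\to\infty$ slowly enough. Put $z^h=z^h_{j(h)}$. By Lemma~\ref{lem:rig} and \eqref{eq:Vh}, $h^{-1}q_{V^h}$ is bounded
in $L^2$, so it converges weakly to $B$. The maps $u^h=z^h\circ(X^h)^{-1}$ have the required properties.
\end{proof}

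\section{Convex shells}\label{sec:convex}

Now let $\e\to0$ and $h/\e^2\to0$. This regime is treated in \cite{HV15} for uniformly positive definite $\Sh$.
Our argument uses only the following consequence of that hypothesis:
\begin{equation}\label{eq:nonres}
\Sh_{\alpha\beta}(\xi)k_\alpha k_\beta\ne0\qquad\text{for all $k\in\Z^2\setminus\{0\}$ and almost every $\xi\in\omega$.}
\end{equation}
Some hyperbolic surfaces satisfy this too, for example graphs of nonzero multiples of $\xi_1^2-2\xi_2^2$.
Let $L^c(\xi)$ be the space of all $U\in L^2(I\times\Y;\R^{3\times3}_{\sym})$ such that $U_\tg$ is independent of $t$
and $\langle U_\tg\rangle=0$.

\begin{theorem}
If \eqref{eq:nonres} holds and $h/\e^2\to0$, then Theorem~\ref{thm:main} holds with $L^c(\xi)$ in place of $L(\xi)$
in the cell formula.
\end{theorem}

\begin{proof}
The proof of (i) did not involve $\e$. For (ii), follow Steps~1 and~3 of Proposition~\ref{prop:strain}, but take the
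limit in \eqref{eq:c3} without multiplying by $\e^2/h$. This gives $\cof\Sh:\nabla_y^2\varphi=0$.
By \eqref{eq:nonres}, all Fourier coefficients of $\varphi$ vanish. So \eqref{eq:Gtan} shows that
$\sym\dot G\in L^c(\xi)$, and the lower bound follows as before.

For (iii), take $\PP$ as for $\gamma=0$ and replace $\U$ by
\[
\U^cp=\sym(\partial_{y_\alpha}\zeta\otimes\tau^\alpha+\eta\otimes n)+\varphi\Sh .
\]
For $k\in\Z^2\setminus\{0\}$, the matrices $\sym(a\otimes k)$ form the hyperplane $\{q:qk^\perp\cdot k^\perp=0\}$.
By \eqref{eq:nonres} it does not contain $\Sh$. Hence every symmetric trigonometric polynomial in $y$ with mean zero is the
tangential part of some $\U^cp$. The range of $\U^c$ is therefore dense in $L^c(\xi)$ and gives the same cell formula.
In Proposition~\ref{prop:rec}, replace $\e^2\varphi^\e n$ by $h\varphi^\e n$. This field tends to zero in $C^2$ and
contributes $\varphi^\e\Sh$ to $h^{-1}q_{v^h}$. The rest of Section~\ref{sec:upper} is unchanged.
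\end{proof}

\appendix
\section{Auxiliary results}

The first two statements are quoted from the literature. The rigidity estimate is
\cite[Theorem~3.1]{FJM02}; for the uniformity of its constant see \cite{FJM06}.

\begin{theorem}\label{thm:FJM}
Let $D\subset\R^3$ be a bounded Lipschitz domain. For every $u\in H^1(D;\R^3)$ there is $R\in\SO$ with
\[
\|\nabla u-R\|_{L^2(D)}\le C(D)\,\|\dist(\nabla u,\SO)\|_{L^2(D)} .
\]
The constant is invariant under translations and dilations. It can be chosen uniformly for domains that are
bi-Lipschitz equivalent with uniform constants.
\end{theorem}

For the next lemma see \cite{Ng89,Al92,LNW02}. Part (iii) is usually stated for
$\theta\in L^2(\Y;C(\overline\Omega))$, and the form below follows by a cut-off near $\partial\Omega$.

\begin{lemma}\label{lem:ts}
\begin{enumerate}[(i)]
\item Every bounded sequence in $L^2(\Omega)$ has a subsequence with $f^h\tsto f\in L^2(\Omega\times\Y)$, and then
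$f^h\wto\langle f\rangle$ in $L^2$. Strong $L^2$ limits are also two-scale limits.
\item If $f^h\wto f$ in $H^1(\omega)$, then along a subsequence $\nabla f^h\tsto\nabla f+\nabla_yf^1$ for some
$f^1\in L^2(\omega;\dot H^1(\Y))$.
\item Let $\theta$ be bounded and measurable on $\Omega\times\Y$, and continuous in $x$ for almost every $y$.
If $f^h$ is bounded in $L^2$ and $f^h\tsto f$, then $\int_\Omega f^h\theta^\e\to\int_\Omega\int_\Y f\theta$.
In particular, $\int_\Omega\theta^\e\to\int_\Omega\int_\Y\theta$.
\end{enumerate}
\end{lemma}

The remaining two lemmas are standard, and we include their proofs.

\begin{lemma}\label{lem:Q}
Let $Z^h$ be bounded in $L^2(\Omega;\R^{3\times3})$, and put $s^h=\int_\Omega\Q(x,\xi/\e,Z^h)\,J\,dx$.
\begin{enumerate}[(i)]
\item If $Z^h\tsto Z$, then $\liminf s^h\ge\int_\Omega\int_\Y\Q(x,y,Z)\,J\,dy\,dx$.
\item If $Z^h-U^\e\to Z_0$ in $L^2(\Omega)$, where $U$ is continuous on $\overline\Omega\times\Y$, then
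$s^h\to\int_\Omega\int_\Y\Q(x,y,Z_0+U)\,J\,dy\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Q(x,y,G)=\mathbb L(x,y)G:G$ with $\mathbb L$ symmetric. For $\Theta$ continuous on $\overline\Omega\times\Y$ we have
\[
\mathbb L^\e Z^h:Z^h\ge2(\mathbb L\Theta)^\e:Z^h-(\mathbb L\Theta:\Theta)^\e .
\]
Integrate, use Lemma~\ref{lem:ts}\,(iii), and let $\Theta\to Z$ in $L^2$. This proves (i).
In (ii) we may replace $Z^h$ by $Z_0+U^\e$. Since $\mathbb L$ is bounded, we may assume by density that $Z_0$ is
continuous on $\overline\Omega$. Then Lemma~\ref{lem:ts}\,(iii) applies.
\end{proof}

\begin{lemma}\label{lem:torus}
\begin{enumerate}[(i)]
\item If $f\in\dot L^2(\Y;\R^2)$ and $\partial_{y_1}f_2=\partial_{y_2}f_1$, then $f=\nabla_y\zeta$ for a unique
$\zeta\in\dot H^1(\Y)$, which depends linearly and continuously on $f$.
\item If $q\in\dot L^2(\Y;\R^{2\times2}_{\sym})$ and $\curl_y\curl_yq=0$, then $q=\sym\nabla_y\zeta$ for some
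$\zeta\in\dot H^1(\Y;\R^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in\Z^2\setminus\{0\}$ the hypotheses read $\hat f(k)\cdot k^\perp=0$ and $\hat q(k)k^\perp\cdot k^\perp=0$.
Expanding in the basis $k,k^\perp$ gives $\hat f(k)=a_kk$ in case (i) and $\hat q(k)=\sym(a_k\otimes k)$ in case (ii).
In both cases $a_k$ is unique, and $|k||a_k|$ is at most a constant times the modulus of the Fourier coefficient.
Set $\hat\zeta(k)=a_k/(2\pi i)$.
\end{proof}

\end{document}
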